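\documentclass[reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notations*}{Notations}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[The mCH equation on the half line]{The modified Camassa--Holm equation on the half line: the global relation as a criterion for existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the initial-boundary value problem for the modified Camassa--Holm equation with positive momentum on the half-line. We prove that the global relation is necessary and sufficient for the existence of a solution in the reciprocal variables on the whole time interval. It also implies the unique solvability of a Riemann--Hilbert problem representing this solution. The boundary velocity may change sign arbitrarily, and neither decay nor genericity is assumed. In the physical variables the solution exists exactly until the reciprocal transformation degenerates. We also solve the global relation for the unknown boundary values of the Dirichlet problem, and give an explicit condition that excludes wave breaking.
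\end{abstract}

\maketitle

\section{Introduction}

Equations of Camassa--Holm type combine complete integrability with wave breaking. The prototype is the Camassa--Holm (CH) equation \cite{CH}. Its cubic relative
\[
m_t+\bigl((u^2-u_x^2)m\bigr)_x=0,\qquad m=u-u_{xx},
\]
is the modified Camassa--Holm (mCH) equation \cite{F95,OR,Q}. On the line, wave breaking for it is studied in \cite{GLOQ}, a Lagrangian theory is given in \cite{GL}, and the Riemann--Hilbert (RH) formalism on a nonzero background is developed in \cite{BKS}.

In a frame moving with unit speed the equation reads
\begin{equation}\label{mCH}
m_t+(\omega m)_x=0,\qquad m=u-u_{xx},\qquad \omega=u^2-u_x^2-1.
\end{equation}
We consider the initial-boundary value (IBV) problem for \eqref{mCH} in $x\ge0$, $0\le t\le T$, with
\begin{equation}\label{data}
u(x,0)=u_0(x),\qquad u(0,t)=1+v_0(t),\quad u_x(0,t)=v_1(t),\quad u_{xx}(0,t)=v_2(t).
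\end{equation}
This is the problem of Karpenko and Shepelsky \cite{KS}, whose unknown is $\tilde u=u-1$. It is overdetermined. In the method of Fokas \cite{F02} the constraint on the data is expressed by the \emph{global relation}, and one wants to know that there is no other constraint. For the nonlinear Schr\"odinger equation see \cite{FIS}, and for the CH equation see \cite{BS}.

The existence theorem \cite[Proposition 7.1]{KS} concerns smooth, compatible, rapidly decaying data with positive momentum. Besides the global relation, it assumes that
\begin{enumerate}[(a)]
\item $\omega(0,t)\le0$;
\item the spectral functions are generic, with simple and distinct zeros;
\item the RH problem has a solution, which is differentiable and decays in the space parameter;
\item the momentum computed from that solution is positive.
\end{enumerate}
Assumptions of solvability and of a fixed sign are also made in the two-component extension \cite{GZ}. In \cite{KS,GZ}, and in \cite{KSTy} for the short wave equation, changes of sign are left to a step-by-step procedure. On the whole line, solvability of the RH problem is proved in \cite{KST} for generic solitonless step-like data.

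We obtain the following results.
\begin{itemize}
\item Without (a)--(d), and without decay, the global relation is \emph{equivalent} to the existence of a solution in the reciprocal variables $(y,t)$ for $0\le t\le T$ (Theorem \ref{thm:y}). The function $\omega(0,t)$ may change sign infinitely often.
\item This solution is given by a uniquely solvable RH problem, which is a pole-free counterpart of the one in \cite{KS} (Theorem \ref{thm:RH}).
\item Positivity of the momentum is necessary and sufficient for the return to $(x,t)$, and it always holds for small times (Theorem \ref{thm:main}). It does not follow from the global relation (Proposition \ref{prop:ex}), but for $\omega(0,t)\le0$ it follows from an explicit inequality on the data (Proposition \ref{prop:global}).
\item Given $u_0$, $v_0$ and the incoming momentum, the global relation can be solved for the other boundary values up to the breaking time (Theorem \ref{thm:Dir}). For related results on the CH equation on an interval see \cite{Pe,No}.
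\end{itemize}

Our standing assumptions on the real data are as follows.
\begin{enumerate}
\item[(A)] $u_0\in W^{2,\infty}(0,\infty)$, the functions $v_0,v_1$ are Lipschitz, $v_2\in L^\infty(0,T)$, $u_0(0)=1+v_0(0)$, and $u_0'(0)=v_1(0)$. The momenta $m_0:=u_0-u_0''$ and $m_b:=1+v_0-v_2$ have positive essential infima.
\end{enumerate}
Put
\[
P_b=1+v_0+v_1,\quad N_b=1+v_0-v_1,\quad \omega_b=P_bN_b-1,\quad \rho_b=\frac1{m_b},\quad \eta(t)=-\int_0^t\omega_bm_b\,\dd s.
\]
A \emph{solution of the IBV problem} on $[0,t']$ is a function $u$ such that $u$ and $u_x$ are bounded and Lipschitz on $[0,\infty)\times[0,t']$, the first three conditions in \eqref{data} hold, and
\begin{equation}\label{Y}
Y(x,t):=\eta(t)+\int_0^xm(\xi,t)\,\dd\xi\qquad\text{satisfies}\qquad Y_t+\omega Y_x=0\quad\text{a.e.}
\end{equation}
Equation \eqref{Y} is the integrated form of \eqref{mCH} with boundary flux $\omega_bm_b$. For data as in \cite{KS} the solution will be smooth and will satisfy all of \eqref{data} pointwise.

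The plan is as follows. Section \ref{sec:2} introduces the spectral functions and the global relation. Section \ref{sec:3} solves, locally in time, an auxiliary problem that imposes only part of the boundary conditions. Section \ref{sec:4} shows that the global relation enforces the remaining conditions and also supplies an a priori bound. Section \ref{sec:5} treats the RH problem and Section \ref{sec:6} the IBV problem. A linear transport problem is dealt with in Appendix \ref{app}.

\begin{notations*}
We use the Pauli matrices $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, the vectors $e_\pm=(1,\pm\ii)^{\mathsf T}$ and $e_2=(0,1)^{\mathsf T}$, and the matrix $E=(e_+\ e_-)$. The open upper half-plane is $\mathbb C^+$. Analyticity on a closed set means analyticity near it. The letters $c,C$ denote positive constants.
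\end{notations*}

\section{Eigenfunctions and Spectral Functions}\label{sec:2}

In the variables $(y,t)$, where $y=Y(x,t)$, the Lax pair of \cite{BKS,KS} is $\Psi_y=U\Psi$, $\Psi_t=V\Psi$, with
\[
U(\rho)=\frac12\begin{pmatrix}-\rho&\lambda\\-\lambda&\rho\end{pmatrix},\qquad
V(P,N)=\begin{pmatrix}\lambda^{-2}&-N/\lambda\\P/\lambda&-\lambda^{-2}\end{pmatrix}.
\]
Here $\rho=1/m=x_y$, $P=u+u_x$, and $N=u-u_x$. Since no decay is assumed, we use Weyl solutions in place of Jost solutions. For this point of view on IBV problems see \cite{Sa}.

\subsection{Weyl solutions}

A real Lipschitz function $x$ on $[y_0,\infty)$ is called a \emph{profile} if, for some $c,C>0$,
\begin{equation}\label{H}
x(z)-x(y)\ge c(z-y)-C,\qquad z\ge y\ge y_0.
\end{equation}
Its derivative $\rho$ may change sign. The function $P(y)=\int_y^\infty\eul^{x(y)-x(z)}\dd z$ is bounded.

The Dirac system $\psi_y=U(\rho)\psi$ is in the limit point case at $+\infty$ \cite{LS}. That is, for nonreal $\lambda$ it has exactly one square integrable solution up to a factor. The Weyl function $w(y,\lambda)=\psi_2/\psi_1$ formed from this solution is analytic in $\lambda$ and maps $\mathbb C^+$ into itself. In $\mathbb C^+$ the solution is therefore a multiple of $e_++fe_-$, where
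\[
f=\frac{1+\ii w}{1-\ii w},\qquad |f|<1.
\]

For $R>0$ let $\mathcal W_R$ be the Banach algebra, without unit, of functions
\[
F(\lambda)=\int_{\mathbb R}\eul^{\ii\lambda y}\check F(y)\,\dd y\quad(\Im\lambda=R),\qquad \|F\|_R=\int_{\mathbb R}\eul^{-Ry}|\check F(y)|\,\dd y<\infty.
\]
It contains $1/\lambda$, and $|F|\le\|F\|_R$. Multiplication by $\eul^{\ii\lambda a}$ has norm $\eul^{-Ra}$ and is strongly continuous in $a\in\mathbb R$.

\begin{proposition}\label{prop:weyl}
Let $x$ be a profile.
\begin{enumerate}[(a)]
\item If $R\ge2\|\rho\|_\infty$, then $f(y,\cdot)\in\mathcal W_R$ and $\|f(y,\cdot)\|_R\le\|\rho\|_\infty/R$.
\item The function $w(y,\cdot)$ is odd and analytic near $0$, and $w=\frac12\lambda P+O(\lambda^3)$. The neighbourhood and the error bound depend only on the constants in \eqref{H}.
\item If $w(y_0,\cdot)$ is analytic for $|\lambda|\le r$, then
\[
\int_{y_0}^y\eul^{x(z)}\dd z\int_y^\infty\eul^{-x(z)}\dd z\le\frac4{r^2},\qquad y\ge y_0.
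\]
\end{enumerate}
\end{proposition}

Part (c) is a bound of the type found by Kac and Krein for strings \cite{KK}.

\begin{proof}
The Riccati equations $f_y=-\ii\lambda f-\frac\rho2(1-f^2)$ and $w_y=\rho w-\frac\lambda2(1+w^2)$ are satisfied by bounded solutions of
\[
f(y)=\frac12\int_y^\infty\eul^{\ii\lambda(z-y)}\rho\,(1-f^2)\,\dd z,\qquad
w(y)=\frac\lambda2\int_y^\infty\eul^{x(y)-x(z)}(1+w^2)\,\dd z.
\]
The first right-hand side is a contraction of the ball of radius $\|\rho\|_\infty/R$ in $C_b([y_0,\infty);\mathcal W_R)$. The second is a contraction of the unit ball of $L^\infty$ if $|\lambda|\|P\|_\infty<1$. The corresponding solutions of the Dirac system are
\[
\eul^{\frac12\int(\ii\lambda-\rho f)\dd y}(e_++fe_-)\qquad\text{and}\qquad \eul^{\frac12\int(\lambda w-\rho)\dd y}(1,w)^{\mathsf T}.
\]
Both decay exponentially, the second provided that $|\lambda|<c$. So they are the Weyl solutions, and (a) and (b) follow.

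Write $w=\sum_{n\ge0}c_n(y)\lambda^{2n+1}$. The integral equation shows by induction that each $\eul^{-x}c_n$ is positive and decreasing in $y$. In case (c) the series $g=\eul^{-x}\sum c_nr^{2n+1}$ converges at $y_0$, hence for all $y$, and by monotone convergence
\[
g(y)=\frac r2\int_y^\infty(\eul^{-x}+\eul^xg^2)\,\dd z.
\]
Thus $g\ge\frac r2\int_y^\infty\eul^{-x}$. Also $(1/g)_y\ge\frac r2\eul^x$, so $1/g\ge\frac r2\int_{y_0}^y\eul^x$. The product of these two bounds is (c).
\end{proof}

\subsection{Spectral functions}

Let $x_0(y)$ be the inverse of $x\mapsto\int_0^xm_0$. It is a profile on $[0,\infty)$. Let $\rho_0=x_0'$, and let $w_0(\lambda)$ be its Weyl function at $y=0$. Define $S(t,\lambda)$ and $\psi(t,\lambda)$ by
\begin{equation}\label{S}
S_t=\bigl(\eta'U(\rho_b)+V(P_b,N_b)\bigr)S,\quad S(0,\lambda)=I,\qquad \psi=S\begin{pmatrix}1\\w_0\end{pmatrix}.
\end{equation}
This is the $t$-equation of the original Lax pair at $x=0$. Both $S$ and $\psi$ are computed from the data alone.

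Near $\lambda=\infty$ we write $\psi=\eul^{\ii\lambda\eta/2}E\chi$. Then
\begin{equation}\label{chi}
\chi'=-\ii\lambda\eta'\begin{pmatrix}0&0\\0&1\end{pmatrix}\chi+Q\chi,\qquad Q=-\tfrac12\eta'\rho_b\sigma_1+E^{-1}V(P_b,N_b)E.
\end{equation}
Near $\lambda=0$ we put
\[
\zeta=-\frac2{\lambda^2},\qquad p=\eul^{-t/\lambda^2}\psi_1,\qquad q=\eul^{-t/\lambda^2}\Bigl(\frac{\psi_2}\lambda-\frac{P_b}2\psi_1\Bigr).
\]
Since $\eta'\rho_b=1-P_bN_b$ and $P_b$ is Lipschitz, we obtain, for $|\lambda|\le1$, a linear system whose coefficients are even in $\lambda$:
\begin{equation}\label{pq}
p'=\bigl(-\tfrac12+\tfrac14\lambda^2\eta'P_b\bigr)p+\bigl(\tfrac12\lambda^2\eta'-N_b\bigr)q,\qquad q'=\zeta q+O(|p|+|q|).
\end{equation}

\subsection{Compatibility of initial and boundary values}

We say that the data satisfy the \emph{global relation} if
\begin{equation}\label{GR}\tag{GR}
\sup_{\kappa>0}\ \eul^{\kappa\eta(t)/2+t/\kappa^2}\,|\psi(t,\ii\kappa)|<\infty\qquad\text{for each }t\in[0,T].
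\end{equation}

\begin{proposition}\label{prop:PL}
Assume \eqref{GR}.
\begin{enumerate}[(a)]
\item For each $t$ and each $R\ge2\|\rho_0\|_\infty$, the function $\chi(t,\cdot)$ is bounded in $\Im\lambda\ge R$.
\item There is $r\in(0,1]$ such that $p$, $1/p$ and $q$ are analytic and bounded for $|\lambda|\le r$, uniformly in $t$. Moreover, $p(t,0)=\eul^{-t/2}$ and $q(t,0)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) In this half-plane $w_0$ is bounded, and \eqref{chi} gives $|\chi|\le C\eul^{C\Im\lambda}$. By \eqref{GR}, $\chi$ is bounded on the ray $\lambda=\ii\kappa$, $\kappa\ge R$. Apply the Phragm\'en--Lindel\"of theorem in the two quadrants on either side of this ray.

(b) The functions $p,q$ are even in $\lambda$, so they are analytic in $\zeta$ for $|\zeta|\ge R_0$, with $R_0$ independent of $t$. By \eqref{pq}, $|p|+|q|\le C\eul^{t\max(\Re\zeta,0)}$. By \eqref{GR}, they are $O(\zeta^{1/2})$ for positive $\zeta$. The argument of (a), applied to $\zeta^{-1/2}(p,q)$ in $\Re\zeta\ge R_0$, shows that they are $O(|\zeta|^{1/2})$ for all $|\zeta|\ge R_0$. So the singularity at $\lambda=0$ is removable.

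By the maximum principle, $p$ and $q$ are uniformly bounded and continuous in $t$. The second equation in \eqref{pq} gives $\int_0^tq\,\dd s=O(1/\zeta)$, whence $q(t,0)=0$. The first then gives $p(t,0)=\eul^{-t/2}$. Hence $1/p$ is bounded in a disc independent of $t$.
\end{proof}

When $\omega_b$ has a fixed sign, it suffices to test one component of $\psi$ at the final time. Put
\[
w_\circ=\frac{\ii\kappa}{1+\sqrt{1+\kappa^2}},\qquad \Gamma(\kappa)=\eul^{\kappa\eta(T)/2+T/\kappa^2}(\psi_2-w_\circ\psi_1)(T,\ii\kappa).
\]

\begin{proposition}\label{prop:final}
Suppose that $\Gamma=O(\kappa)$ as $\kappa\to0$. If $\omega_b\ge0$, then \eqref{GR} holds. If $\omega_b\le0$ and, in addition, $\Gamma=O(1)$ as $\kappa\to\infty$, then \eqref{GR} holds.
\end{proposition}

\begin{proof}
Let $\lambda=\ii\kappa\to0$ and $K=\max_t(|p|+|q|)$. The hypothesis gives $|q(T)|\le C(1+|p(T)|)$. Integrating the equation for $q$ backwards, we get $|q(t)|\le\eul^{-\zeta(T-t)}|q(T)|+CK/\zeta$. Hence $\int_0^T|q|\le CK/\zeta$, and the equation for $p$ gives $|p|\le C(1+K/\zeta)$. Thus $K\le C(1+K/\zeta)$, so $K$ is bounded.

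Now let $\kappa\to\infty$ and $K=\max_t|\chi|$. If $\eta'\le0$, Gronwall's inequality for \eqref{chi} bounds $K$. If $\eta'\ge0$, the hypothesis and $w_\circ=\ii+O(1/\kappa)$ give $|\chi_2(T)|\le C(1+K/\kappa)$. Backward integration of
\[
\chi_2'=\kappa\eta'\chi_2+O(\eta'K)+O(K/\kappa)
\]
extends this bound to all $t$. The equation for $\chi_1$ then yields $K\le C(1+K/\kappa)$.
\end{proof}

\begin{remark}
The global relations of \cite[Section 2.4 and Appendix A]{KS} imply \eqref{GR}. Indeed, let $\vartheta=\sqrt{1+\kappa^2}\,(\eta(T)/2+T/\kappa^2)$ and $D=I-w_\circ^{-1}\sigma_1$. At $\lambda=\ii\kappa$ the vector $(b,a)^{\mathsf T}$ of \cite{KS} is a multiple of $D(1,w_0)^{\mathsf T}$, and $(B,A)^{\mathsf T}$ is the second column of $DS(T)^{-1}D^{-1}\eul^{\vartheta\sigma_3}$. Therefore
\[
(Ab-Ba)\,\eul^{2\vartheta}=\frac{a\,\eul^{\vartheta}}{1-w_\circ w_0}\,(\psi_2-w_\circ\psi_1)(T,\ii\kappa).
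\]
As $\kappa\to0$ and as $\kappa\to\infty$, the modulus of the right-hand side is comparable to $|\Gamma|$. On the imaginary axis, and up to the symmetry $\lambda\mapsto-\lambda$, the relations of \cite{KS} say that the left-hand side is $O(\kappa)$ at $0$ and, when $\omega_b\le0$, is $O(1/\kappa)$ at $\infty$.
\end{remark}

\section{The mCH Equation and Its Lax Pair in $y,t$ Variables}\label{sec:3}

\subsection{Parametric solutions}

Let $\Omega_{t'}=\{(y,t):0\le t\le t',\ y\ge\eta(t)\}$ and $\Omega=\Omega_T$. A \emph{parametric solution} on $\Omega_{t'}$ is a real Lipschitz function $x(y,t)$ that satisfies \eqref{H} uniformly in $t$ and obeys
\begin{equation}\label{xt}
x_t=PN-1\quad\text{a.e.},\qquad x(y,0)=x_0(y),
\end{equation}
where
\begin{equation}\label{PN}
P=\int_y^\infty\eul^{x(y,t)-x(z,t)}\dd z,\qquad
N=\eul^{x(\eta(t),t)-x(y,t)}N_b(t)+\int_{\eta(t)}^y\eul^{x(z,t)-x(y,t)}\dd z.
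\end{equation}
It \emph{fits the data} if $x(\eta(t),t)=0$ and $P(\eta(t),t)=P_b(t)$. The functions $P,N$ are bounded and Lipschitz. With $\rho=x_y$ we have
\begin{equation}\label{sys}
P_y=\rho P-1,\qquad N_y=1-\rho N,\qquad \rho_t=(PN)_y=P-N.
\end{equation}

To handle an arbitrary Lipschitz function $\eta$ we use the area formula
\[
\int g(t)|\eta'(t)|\,\dd t=\int\sum_{\eta(t)=y}g(t)\,\dd y.
\]
It implies that for almost every $y$ the set $\eta^{-1}(y)$ is finite, avoids a prescribed null set, and consists of points where $\eta'$ exists and is nonzero. On almost every vertical line, $\rho$ is a primitive of $P-N$ on each segment inside $\Omega_{t'}$. So $\rho$ has a bounded trace $\tilde\rho_b(t)$ at $(\eta(t),t)$ for almost every $t$ with $\eta'(t)\ne0$. For the other $t$ put $\tilde\rho_b=\rho_b$. Define
\[
\tilde P_b(t)=P(\eta(t),t),\qquad \alpha=\eta'(\tilde\rho_b-\rho_b),\qquad\beta=\tilde P_b-P_b.
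\]

Take $y_1>\max\eta$ and integrate $\rho_t=(PN)_y$ over $\Omega_t\cap\{y<y_1\}$. The area formula gives
\[
\int_{\eta(t)}^{y_1}\rho\,\dd y=x_0(y_1)+\int_0^t\bigl((PN)(y_1,s)-\tilde P_bN_b-\eta'\tilde\rho_b\bigr)\dd s.
\]
Together with \eqref{xt} at $y=y_1$, this yields
\begin{equation}\label{trace}
\frac{\dd}{\dd t}x(\eta(t),t)=\eta'\tilde\rho_b+\tilde P_bN_b-1=\alpha+N_b\beta.
\end{equation}
Thus $x$ fits the data if and only if $\alpha=\beta=0$. We call a parametric solution \emph{auxiliary} if only the inflow condition is required: $\alpha=0$ a.e.\ on $\{\eta'<0\}$.

\begin{proposition}\label{prop:local}
An auxiliary solution on $\Omega_{t'}$, $0\le t'<T$, extends to one on $\Omega_{\min(t'+\delta,T)}$. Here $\delta>0$ depends only on the data and on the constants $c,C$ in \eqref{H} for $x(\cdot,t')$. For $t'=0$ this means local existence.
\end{proposition}

\begin{proof}
Let $t\ge t'$. If $y>\max_{[t',t]}\eta$, put $t_-=t'$ and $\rho^{\rm in}=\rho(y,t')$. Otherwise let $t_-$ be the last time in $[t',t]$ at which $\eta=y$, and put $\rho^{\rm in}=\rho_b(t_-)>0$. We solve
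\begin{equation}\label{fix}
\rho(y,t)=\rho^{\rm in}(y,t)+\int_{t_-(y,t)}^t(P-N)(y,s)\,\dd s
\end{equation}
in the ball $\|\rho-\rho^{\rm in}\|_\infty\le c/2$. Here $P,N$ are given by \eqref{PN}, which involves only integrals of $\rho$. In this ball
\[
\int_y^z\rho\ge\frac c2(z-y)-C-2c\max|\eta|.
\]
Hence $P,N$ are bounded, and they are Lipschitz functions of $\rho$ in the uniform norm. So the right-hand side of \eqref{fix} is a contraction for small $\delta$. By \eqref{sys} the form $\rho\,\dd y+(PN-1)\,\dd t$ is closed, and its primitive is the required extension.
\end{proof}

\subsection{The Lax pair}

For a parametric solution, define $\tilde S,\tilde\psi,\tilde\chi,\tilde Q,\tilde p,\tilde q$ as in \eqref{S}--\eqref{pq}, with $\rho_b,P_b$ replaced by $\tilde\rho_b,\tilde P_b$ and with $\eta,N_b,w_0$ unchanged.

\begin{proposition}\label{prop:lax}
Let $x$ be a parametric solution.
\begin{enumerate}[(a)]
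\item There is a matrix $\Psi(y,t,\lambda)$, analytic in $\lambda\ne0$, such that
\[
\Psi_y=U(\rho)\Psi,\qquad\Psi_t=V(P,N)\Psi,\qquad\Psi(\eta(t),t)=\tilde S(t).
\]
\item For each $t$, the vector $\Psi(1,w_0)^{\mathsf T}$ is the Weyl solution of the profile $x(\cdot,t)$. In $\mathbb C^+$,
\begin{equation}\label{h}
\Psi\begin{pmatrix}1\\w_0\end{pmatrix}=\frac{1-\ii w_0}2\,\eul^{\ii\lambda y/2}\,h\,(e_++fe_-).
\end{equation}
For fixed $(y,t)$, the scalar functions $h$ and $1/h$ are bounded away from $\lambda=0$, and $h\to1$ as $\Im\lambda\to\infty$.
\item The vector $\tilde\psi$ satisfies the bound in \eqref{GR}.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Define $\Psi$ by the $y$-equation and the boundary value, and put $\Xi=\eul^{x\sigma_3/2}\Psi$. This gauge replaces $U,V$ by the locally Lipschitz matrices
\[
U_1=\frac\lambda2\begin{pmatrix}0&\eul^x\\-\eul^{-x}&0\end{pmatrix},\qquad V_1=\eul^{x\sigma_3/2}V\eul^{-x\sigma_3/2}+\tfrac12(PN-1)\sigma_3.
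\]
By \eqref{xt} and \eqref{sys}, $U_{1t}-V_{1y}+[U_1,V_1]=0$ a.e. Pass to the variables $\xi=y-\eta(t)$ and $t$. Then $\Xi_t-(\eta'U_1+V_1)\Xi$ solves the same linear equation in $\xi$ as $\Xi$. By \eqref{trace} it vanishes at $\xi=0$, so it vanishes identically. By continuity, the $t$-equation holds on every vertical segment in $\Omega_{t'}$.

(b) For $y>\max\eta$ and fixed $\lambda$, the matrix $\Psi(y,t)\Psi(y,0)^{-1}$ is bounded in $y$, because $V$ is. So square integrability is preserved. Formula \eqref{h} defines $h$, with $h(0,0)=1$. By \eqref{chi}, the logarithmic derivative of $h$ along the boundary is $O(|f|+|\lambda|^{-1}+|\lambda|^{-2})$. In the $y$-direction it is $-\rho f/2$. It remains to use $|f|<1$ and Proposition \ref{prop:weyl}(a).

(c) For $\kappa\to\infty$ use (b). For small $\lambda$, Proposition \ref{prop:weyl}(b) gives $\tilde\psi_2/\tilde\psi_1=O(\lambda)$ uniformly in $t$. The equation for $\tilde\psi_1$ then reads $\tilde p'=O(1)\tilde p$.
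\end{proof}

\section{Sufficiency of the Global Relation}\label{sec:4}

The next proposition is the central step. Its use of a Fourier representation of the Weyl function is in the spirit of Simon's approach to inverse problems \cite{Si}. Here, however, the path $\eta$ is not monotone, and the singular points $\lambda=0$ and $\lambda=\infty$ are coupled.

\begin{proposition}\label{prop:key}
If \eqref{GR} holds, then every auxiliary solution on $\Omega_{t'}$ fits the data.
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{The point $\lambda=0$.} By \eqref{S}, the function $W=\psi_2/(\lambda\psi_1)=P_b/2+q/p$ satisfies
\[
W'=\frac{P_b-2W}{\lambda^2}+\eta'\rho_bW+N_bW^2-\frac{\eta'}2(1+\lambda^2W^2).
\]
The function $\tilde W=\tilde\psi_2/(\lambda\tilde\psi_1)$ satisfies the same equation with $\tilde P_b,\tilde\rho_b$, and has the same initial value. By Propositions \ref{prop:PL}(b), \ref{prop:lax}(b) and \ref{prop:weyl}(b), both functions are analytic and uniformly bounded in some disc $|\lambda|\le r_1$, and $2(\tilde W-W)(t,0)=\beta(t)$.

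Let $d(t)=\max_{|\lambda|=r_1}|\tilde W-W|$. The maximum principle gives $|\beta|\le2d$, and the equations give $d(t)\le C\int_0^t(|\alpha|+|\beta|+d)\,\dd s$. Hence
\begin{equation}\label{beta}
|\beta(t)|\le C\int_0^t|\alpha|\,\dd s.
\end{equation}

\textbf{Step 2.} \emph{The point $\lambda=\infty$.} Let $t_1$ be the largest time such that $\alpha=0$ a.e.\ on $[0,t_1]$, and suppose that $t_1<t'$. By \eqref{beta}, $\chi(t_1)=\tilde\chi(t_1)$. Fix $R\ge4\|\rho\|_\infty$. By \eqref{h}, $\chi_1(t_1)$ and its reciprocal are bounded in $\Im\lambda\ge R$. Divide both $\chi$ and $\tilde\chi$ by $\chi_1(t_1)$. Then
\[
\chi(t_1)=\tilde\chi(t_1)=(1,f_1)^{\mathsf T},\qquad\|f_1\|_R\le\tfrac14.
\]
For each $t$, both vectors are bounded and analytic in $\Im\lambda\ge R$, by Propositions \ref{prop:PL}(a) and \ref{prop:lax}(b).

Equation \eqref{chi} becomes
\begin{align*}
\chi_1(t)-1&=\int_{t_1}^t(Q\chi)_1\,\dd s,\\
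\chi_2(t)&=\eul^{\ii\lambda(\eta(t_1)-\eta(t))}f_1+\int_{t_1}^t\eul^{\ii\lambda(\eta(s)-\eta(t))}(Q\chi)_2\,\dd s.
\end{align*}
This is a Volterra system for $(\chi_1-1,\chi_2)$. Its free terms are continuous with values in $\mathcal W_R$. Indeed, the entries of $V$ belong to $\mathcal W_R$, and by the area formula so does $\int_a^b\eul^{\ii\lambda\eta}\eta'\rho_b\,\dd s$, with norm at most $C|b-a|$. The Neumann series gives $\chi_1-1,\chi_2\in C([t_1,t'];\mathcal W_R)$. The same holds for $\tilde\chi$.

Put $\Delta=-2\eul^{\ii\lambda\eta}\det(\chi,\tilde\chi)$. Since $Q$ is traceless, $\Delta'=-2\eul^{\ii\lambda\eta}\det(\chi,(\tilde Q-Q)\tilde\chi)$. The matrix $\tilde Q-Q$ equals $-\frac12\alpha\sigma_1$ plus $\beta/\lambda$ times a constant matrix. Therefore
\begin{equation}\label{Delta}
\Delta(t)=\int_{t_1}^t\eul^{\ii\lambda\eta(s)}\bigl(\alpha(s)+H(s)\bigr)\dd s,\qquad
H=\alpha\,(\chi_1\tilde\chi_1-1-\chi_2\tilde\chi_2)+\frac\beta\lambda\,\mathfrak b(\chi,\tilde\chi),
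\end{equation}
where $\mathfrak b$ is a constant bilinear form. At $t_1$ the factor multiplying $\alpha$ in $H$ has norm at most $1/16$. So there is $t_2>t_1$ such that
\begin{equation}\label{Hbound}
\|H(s)\|_R\le\tfrac12|\alpha(s)|+C|\beta(s)|,\qquad t_1\le s\le t_2.
\end{equation}

\textbf{Step 3.} \emph{Counting the crossings of a level.} By \eqref{Delta} and the area formula, $\Delta(t)\in\mathcal W_R$ has the density
\[
\check\Delta(t,y)=\sum_{s\in[t_1,t]:\ \eta(s)=y}\frac{\alpha(s)}{|\eta'(s)|}+\int_{t_1}^t\check H(s,y-\eta(s))\,\dd s.
\]
The function $\eul^{-\ii\lambda\eta(t)}\Delta(t)$ is bounded and analytic in $\Im\lambda\ge R$. By the Paley--Wiener theorem, $\check\Delta(t,y)=0$ for almost every $y<\eta(t)$.

Almost every level $y$ therefore has the following properties:
\begin{itemize}
\item $\check\Delta(t,y)=0$ for every rational $t\in[t_1,t_2]$ with $\eta(t)>y$;
\item $\eta$ takes the value $y$ finitely often on $[t_1,t_2]$, always at interior points with $\eta'\ne0$;
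\item $\alpha=0$ at those of these points where $\eta'<0$.
\end{itemize}
Let $s_1<\dots<s_n$ be the remaining points, where $\eta'>0$, and let $s_0=t_1$. Then $\check\Delta(s_j+0,y)=0$ for $j=0,\dots,n$. Subtracting consecutive equalities gives
\[
\frac{|\alpha(s_j)|}{|\eta'(s_j)|}\le\int_{s_{j-1}}^{s_j}|\check H(s,y-\eta(s))|\,\dd s.
\]
Sum over $j$, multiply by $\eul^{-Ry}$, and integrate in $y$. Since $\alpha=0$ where $\eta'=0$, we obtain
\[
\int_{t_1}^{t_2}\eul^{-R\eta}|\alpha|\,\dd s\le\int_{t_1}^{t_2}\eul^{-R\eta}\|H\|_R\,\dd s.
\]
By \eqref{Hbound} and \eqref{beta},
\[
\int_{t_1}^{t_2}|\alpha|\,\dd s\le C(t_2-t_1)\int_{t_1}^{t_2}|\alpha|\,\dd s,
\]
and $C$ does not grow as $t_2$ decreases. So $\alpha$ vanishes a.e.\ on an interval to the right of $t_1$, a contradiction. Hence $\alpha=0$, and $\beta=0$ by \eqref{beta}.
\end{proof}

\begin{theorem}\label{thm:y}
Assume {\rm(A)}. A parametric solution on $\Omega$ fitting the data exists if and only if \eqref{GR} holds. On each $\Omega_{t'}$ there is at most one such solution.
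\end{theorem}

\begin{proof}
If $x$ fits the data, then $\tilde\psi=\psi$, and \eqref{GR} is Proposition \ref{prop:lax}(c).

Assume \eqref{GR}, and let $x$ be an auxiliary solution on some $\Omega_{t'}$. By Proposition \ref{prop:key} it fits the data. So the Weyl function of $x(\cdot,t)$ at $y=\eta(t)$ is $\lambda(P_b/2+q/p)$. This function is analytic for $|\lambda|\le r$, with $r$ from Proposition \ref{prop:PL}. Since
\[
PN=\int_y^\infty\eul^{-x}\dd z\,\Bigl(N_b+\int_{\eta(t)}^y\eul^x\dd z\Bigr),\qquad \int_{\eta(t)}^\infty\eul^{-x}\dd z=P_b,
\]
Proposition \ref{prop:weyl}(c) gives
\[
|x_t|\le K:=1+\|P_bN_b\|_\infty+4/r^2.
\]
Follow a vertical segment down to the initial line or to the boundary curve, where $x=0$. This gives
\[
|x(y,t)-x_0(\max(y,0))|\le KT+x_0(\max\eta).
\]
So \eqref{H} holds with constants independent of $t'$, and Proposition \ref{prop:local} reaches $T$ in finitely many steps.

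The difference $d$ of two fitting solutions is bounded and vanishes on the initial line and on the boundary curve. By \eqref{H}, \eqref{xt} and \eqref{PN}, $|d_t|\le C\|d(\cdot,t)\|_\infty$. Gronwall's inequality gives $d=0$.
\end{proof}

\section{The Main Riemann--Hilbert Problem}\label{sec:5}

Assume \eqref{GR}, take $r$ from Proposition \ref{prop:PL}, and orient in any way the contour
\[
\Sigma=\{|\lambda|=r\}\cup\{\lambda\in\mathbb R:|\lambda|\ge r\}\cup\{|\lambda|\le r:\Re\lambda^2=0\}.
\]
For $\tau\in[0,T]$ define a matrix $L(\lambda)$ in terms of the spectral functions:
\[
L=\begin{cases}
\Bigl(\dfrac{2\psi(0)}{1-\ii w_0},\ \dfrac{(1-\ii w_0)S(\tau)^{-1}e_-}{\psi_1(\tau)-\ii\psi_2(\tau)}\Bigr),&|\lambda|>r,\ \Im\lambda>0,\\[3mm]
\overline{L(\bar\lambda)}\,\sigma_1,&|\lambda|>r,\ \Im\lambda<0,\\[1mm]
\bigl(\psi(0),\ S(T)^{-1}e_2/\psi_1(T)\bigr),&|\lambda|<r,\ \Re\lambda^2>0,\\[1mm]
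\bigl(\psi(0),\ e_2\bigr),&|\lambda|<r,\ \Re\lambda^2<0.
\end{cases}
\]
Here $\psi(0)=(1,w_0)^{\mathsf T}$. The denominators do not vanish, by Theorem \ref{thm:y}, \eqref{h} and Proposition \ref{prop:PL}(b). Put $\theta=\ii\lambda y/2+t/\lambda^2$.

\medskip
\noindent\textbf{The Riemann--Hilbert problem RH$^{(\tau)}$:} Find a $2\times2$ matrix $M(y,t,\lambda)$, bounded and analytic in $\mathbb C\setminus\Sigma$, such that
\begin{enumerate}
\item its nontangential limits satisfy $M_+=M_-\eul^{\theta\sigma_3}L_-^{-1}L_+\eul^{-\theta\sigma_3}$ a.e.\ on $\Sigma$;
\item $M(y,t,\ii\kappa)\to E$ as $\kappa\to+\infty$.
\end{enumerate}
\medskip

Let $\Omega^{(\tau)}$ be the set of $(y,t)\in\Omega$ such that $y\ge\eta(s)$ for all $s$ between $t$ and $\tau$. If $\omega_b\le0$, then $\Omega^{(0)}=\Omega$. If $\omega_b\ge0$, then $\Omega^{(T)}=\Omega$. In general, each $(y,t)\in\Omega$ belongs to $\Omega^{(t)}$, so no iteration over intervals of constant sign is needed.

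\begin{theorem}\label{thm:RH}
Assume {\rm(A)} and \eqref{GR}. For every $(y,t)\in\Omega^{(\tau)}$ the problem {\rm RH}$^{(\tau)}$ has a unique solution. For $t>0$ the solution of Theorem \ref{thm:y} is given by
\begin{equation}\label{rec}
x=-t-2\ln\lim M_{11},\qquad P=\lim\frac{2M_{21}}{\lambda M_{11}},\qquad N=\lim\frac{2M_{12}}{\lambda M_{22}},
\end{equation}
where the limits are taken along $\lambda=\ii\kappa$, $\kappa\downarrow0$.
\end{theorem}

\begin{proof}
Let $M=\Psi L\eul^{-\theta\sigma_3}$, with $\Psi$ from Proposition \ref{prop:lax}. Write $\Psi(y,t)=F(y,t)S(t)$, where $F$ solves the $y$-equation with $F(\eta(t),t)=I$ and is entire in $\lambda$. Once $M$ is shown to be bounded, the boundary values exist a.e.\ and the jump condition holds by construction.

\textbf{Step 1.} \emph{The region $|\lambda|>r$.} By symmetry we may take $\lambda\in\mathbb C^+$. By \eqref{h}, the first column of $M$ is $\eul^{-t/\lambda^2}h(e_++fe_-)$. It is bounded and tends to $e_+$ as $\Im\lambda\to\infty$. The second column is
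\[
\frac{\eul^{t/\lambda^2}}{h(\eta(\tau),\tau)}\,\Psi(y,t)\Psi(y,\tau)^{-1}\,(k_1e_++k_2e_-),\qquad k_1e_++k_2e_-:=\eul^{\ii\lambda(y-\eta(\tau))/2}F(y,\tau)e_-.
\]
The segment joining $(y,\tau)$ to $(y,t)$ lies in $\Omega$, so $\Psi(y,t)\Psi(y,\tau)^{-1}=I+O(1/\lambda)$. Further,
\[
k_{1y}=\ii\lambda k_1-\tfrac12\rho k_2,\qquad k_{2y}=-\tfrac12\rho k_1,
\]
with $(k_1,k_2)=(0,1)$ at $y=\eta(\tau)$. Hence $(k_1,k_2)$ is bounded in $\mathbb C^+$ and equals $(0,1)+O(1/\Im\lambda)$. This proves boundedness and the normalization.

\textbf{Step 2.} \emph{The region $|\lambda|<r$.} The first column of $M$ is
\[
\eul^{-\ii\lambda y/2}F\,\bigl(p,\ \lambda(q+\tfrac12P_bp)\bigr)^{\mathsf T},
\]
which is bounded. Let $t_0=T$ if $\Re\lambda^2>0$ and $t_0=0$ otherwise, so that $(t-t_0)\Re\zeta\ge0$. Define $p_*,q_*$ by
\[
\eul^{(t-t_0)/\lambda^2}S(t)S(t_0)^{-1}e_2=\bigl(\lambda(p_*+\tfrac12N_bq_*),\ q_*\bigr)^{\mathsf T}.
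\]
The second column of $M$ is $\eul^{\ii\lambda y/2}F/p(t_0)$ times this vector. Since $N_b$ is Lipschitz, \eqref{S} gives
\[
p_*'=-\zeta p_*+O(|p_*|+|q_*|),\qquad q_*'=\bigl(\tfrac12+O(\lambda^2)\bigr)q_*+O(|p_*|),
\]
with $(p_*,q_*)=(-N_b/2,1)$ at $t_0$. By Gronwall's inequality $p_*$ and $q_*$ are bounded.

\textbf{Step 3.} \emph{Reconstruction and uniqueness.} For $t>0$ and $\lambda=\ii\kappa\to0$, the last system gives $p_*\to0$ and $q_*\to\eul^{t/2}$. Also $p\to\eul^{-t/2}$, $q\to0$, and
\[
F=\eul^{-x\sigma_3/2}\left[I+\frac\lambda2\int_{\eta(t)}^y\begin{pmatrix}0&\eul^x\\-\eul^{-x}&0\end{pmatrix}\dd z+O(\lambda^2)\right].
\]
These expansions give \eqref{rec}, because a fitting solution satisfies
\begin{equation}\label{PNloc}
P=\eul^x\Bigl(P_b-\int_{\eta(t)}^y\eul^{-x}\dd z\Bigr),\qquad N=\eul^{-x}\Bigl(N_b+\int_{\eta(t)}^y\eul^x\dd z\Bigr).
\end{equation}

Finally, $\det M$ equals $1$ inside the circle and $-2\ii$ outside it, so $M^{-1}$ is bounded. If $M_1$ is another solution, then $M_1M^{-1}$ is bounded and has no jump. By the theorems of Morera and Liouville it equals $I$.
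\end{proof}

\section{Initial Boundary Value Problem}\label{sec:6}

\subsection{Characterization of solvability}

When \eqref{GR} holds, let $x,P,N$ be given by \eqref{rec}, and put
\[
\varrho(t')=\operatorname*{ess\,inf}_{\Omega_{t'}}x_y.
\]

\begin{theorem}\label{thm:main}
Assume {\rm(A)}. The IBV problem has a solution on $[0,T]$ if and only if \eqref{GR} holds and $\varrho(T)>0$. Under \eqref{GR} alone, the following statements hold.
\begin{enumerate}
\item A solution on $[0,t']$ exists if and only if $\varrho(t')>0$, and this is so for all small $t'$. The solution is unique and has the parametric form
\[
x=x(y,t),\qquad u=\tfrac12(P+N),\qquad u_x=\tfrac12(P-N),\qquad m=1/x_y.
\]
\item If $\varrho(T)\le0$, there is $T_*\in(0,T]$ such that the solution exists precisely for $t'<T_*$. As $t'\uparrow T_*$, the functions $u,u_x$ stay bounded, while $\sup_{t\le t'}\|m(\cdot,t)\|_\infty\ge c/(T_*-t')$.
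\item Suppose that $m_0$ is continuous, $v_j\in C^1$, $u_0''(0)=v_2(0)$, and $m_b'+2v_1m_b^2=0$ on every interval where $\omega_b\equiv0$. Then $u_{xx}$ is continuous and $u_{xx}(0,t)=v_2(t)$ for all $t$. If, moreover, the data are $C^\infty$ and $\omega_b\le0$, then $u\in C^\infty$.
\item If $m_0(x)\to1$ as $x\to\infty$, then $u(x,t)\to1$ and $m(x,t)\to1$.
\end{enumerate}
\end{theorem}

The compatibility conditions in (3) are those of \cite[Proposition 7.1]{KS}.

\begin{proof}
\textbf{Step 1.} \emph{Change of variables.} Let $u$ be a solution on $[0,t']$. Proposition \ref{prop:transport}, with $m_{\rm in}=m_b$, gives $m\ge c>0$. So the inverse $x(\cdot,t)$ of $Y(\cdot,t)$ is Lipschitz on $\Omega_{t'}$, with $x_y=1/m$ and $x_t=\omega$. The bounded functions $u\pm u_x$ satisfy the first two equations in \eqref{sys}, so they are given by \eqref{PN}. Thus $x$ is a parametric solution fitting the data, and $\operatorname{ess\,inf}x_y>0$.

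Conversely, such a parametric solution has a Lipschitz inverse $Y$. With $m=Y_x$, equations \eqref{sys} become $P_x=P-m$ and $N_x=m-N$. Hence $u=(P+N)/2$ satisfies $u_x=(P-N)/2$, $u-u_{xx}=m$, and \eqref{Y}. It has the required boundary values, and (A) gives $u(\cdot,0)=u_0$. Theorem \ref{thm:y} now yields both equivalences and uniqueness.

\textbf{Step 2.} \emph{The lifespan.} Put $\varrho(0)=\operatorname{ess\,inf}\rho_0$. Since $P-N$ is bounded on $\Omega$, formula \eqref{fix} gives
\[
\varrho(t'')\ge\min\bigl(\varrho(t'),\operatorname{ess\,inf}\rho_b\bigr)-C(t''-t'),\qquad t'<t''.
\]
So $\{\varrho>0\}$ is either $[0,T]$ or an interval $[0,T_*)$ with $T_*>0$. In the second case, $t''=T_*$ gives $\varrho(t')\le C(T_*-t')$ for $t'$ near $T_*$. This completes the proof of (1) and (2).

\textbf{Step 3.} \emph{Regularity.} Let $\gamma$ be the union of the initial half-line and the curve $y=\eta(t)$. Under the hypotheses of (3), $\rho_0$ and $\rho_b$ define a continuous function $\rho_\gamma$ on $\gamma$. We claim that
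\begin{equation}\label{seg}
\rho_\gamma(y,t)=\rho_\gamma(y,s)+\int_s^t(P-N)(y,s')\,\dd s'
\end{equation}
whenever the segment $\{y\}\times[s,t]$ lies in $\Omega$ and has both ends on $\gamma$.

Suppose first that the segment has no other point on $\gamma$. Then \eqref{seg} holds at almost every level, since $\alpha=0$. It follows at the level $y$ by approximation from below.

It remains to treat the case $\eta(s)=\eta(t)=y$. Let $Z=\{s'\in[s,t]:\eta(s')=y\}$ and consider the $C^1$ function
\[
g(s')=\rho_b(s')-\int_s^{s'}(P-N)(y,s'')\,\dd s''.
\]
It takes equal values at the ends of each gap of $Z$, so $g'$ vanishes somewhere in each gap. In the interior of $Z$ we have $\omega_b=0$, so $g'=\rho_b'-2v_1=0$ by hypothesis. By continuity, $g'=0$ at every non-isolated point of $Z$. Thus $g(t)=g(s)$, which is \eqref{seg}.

Now take any $(y,t)\in\Omega$ and any $(y,s)\in\gamma$ with $s\le t$ and $\{y\}\times[s,t]\subset\Omega$. By the claim, the right-hand side of \eqref{seg} does not depend on $s$. The set of such triples $(y,s,t)$ is closed, so by compactness this right-hand side is continuous in $(y,t)$. It equals $\rho$ a.e., and it equals $\rho_b$ on the curve. This proves the first part of (3).

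Suppose that $\omega_b\le0$ and the data are smooth. If $x\in C^k(\Omega)$, then $P,N\in C^k$ by \eqref{PNloc}. So $x_t=PN-1$ and $x_y=\rho_0+\int_0^t(P-N)\dd s$ are $C^k$. By induction $x\in C^\infty$, and hence $u\in C^\infty$.

\textbf{Step 4.} \emph{Decay.} From \eqref{sys},
\[
P-1=\int_y^\infty\eul^{x(y)-x(z)}(1-\rho)\,\dd z,\qquad N-1=\eul^{-x}(N_b-1)+\int_{\eta}^y\eul^{x(z)-x(y)}(1-\rho)\,\dd z.
\]
If $\rho_0\to1$, then $d(t)=\limsup_{y\to\infty}|\rho(y,t)-1|$ satisfies $d(t)\le C\int_0^td\,\dd s$. Hence $d=0$, and (4) follows.
\end{proof}

\subsection{Solving the global relation}

Let $u_0,v_0$ be as in (A), and let $m_{\rm in}\in L^\infty(0,T)$ have a positive essential infimum. In the \emph{Dirichlet problem} we prescribe only $u(x,0)=u_0$ and $u(0,t)=1+v_0$, in the same regularity class as before. Equation \eqref{Y} is required with some Lipschitz $\eta$ such that $\eta(0)=0$ and
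\[
\eta'=-\omega(0,t)\,m_{\rm in}\qquad\text{a.e.\ on }\{t:\omega(0,t)>0\}.
\]

\begin{theorem}\label{thm:Dir}
The Dirichlet problem has a unique maximal solution. It is defined either on $[0,T]$, or on an interval $[0,T_*)$ on which $m$ is unbounded. On every $[0,t']$ within this interval there are $v_1,v_2$ such that {\rm(A)} and \eqref{GR} hold and $m_b=m_{\rm in}$ a.e.\ on $\{\omega_b>0\}$. The function $v_1$ is unique, and $v_2$ is unique a.e.\ on $\{\omega_b\ne0\}$.
\end{theorem}

\begin{proof}
Let $Y_0=\int_0^xm_0$ and $K=\max(\|m_0\|_\infty,\|m_{\rm in}\|_\infty)$. Consider the continuous functions $Y$ on $[0,\infty)\times[0,\delta]$ such that $Y-Y_0$ is bounded and $0\le Y_x\le2K$. They form a complete space in the uniform metric. For such $Y$ put
\[
P=\int_x^\infty\eul^{x-\xi}Y_\xi\,\dd\xi,\qquad N=\eul^{-x}\bigl(2+2v_0-P(0,t)\bigr)+\int_0^x\eul^{\xi-x}Y_\xi\,\dd\xi,\qquad\omega=PN-1.
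\]
Then $\omega$ and $\omega_x=(P-N)Y_x$ are bounded in terms of $K$ and $\|v_0\|_\infty$. Integration by parts shows that $\omega$ is continuous, and that $\|\omega-\tilde\omega\|_\infty\le C\|Y-\tilde Y\|_\infty$ at each time.

Map $Y$ to the solution of Proposition \ref{prop:transport} with this $\omega$. For small $\delta$, depending only on $K$ and $\|v_0\|_\infty$, this map is a contraction. Its fixed point is Lipschitz, and $u=(P+N)/2$ solves the Dirichlet problem. The same estimates and Gronwall's inequality give uniqueness. The construction can be repeated as long as $m$ is bounded.

Put $v_1=u_x(0,\cdot)$ and $v_2=1+v_0-m_b$, with $m_b$ from Proposition \ref{prop:transport}. Then (A) holds, and \eqref{GR} follows from Theorem \ref{thm:main}. By the same theorem, any other admissible pair produces a solution of the Dirichlet problem. That solution coincides with $u$, so it does not break on $[0,t']$. Hence the pair has the same $v_1$ and the same $\eta$.
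\end{proof}

\subsection{Wave breaking}

The next criterion uses a combination of the integrals that are conserved on the line; cf.\ \cite{DLL}.

\begin{proposition}\label{prop:global}
Suppose that $m_0$ is locally absolutely continuous, $m_0(x)\to1$ as $x\to\infty$, $v_0>-1$, and
\[
\mathcal E:=\int_0^\infty\Bigl(\frac{(m_0')^2}{m_0^5}+\frac{(m_0^2-1)^2}{4m_0^3}\Bigr)\dd x+2\int_0^T\frac{v_0^2}{1+v_0}\,\dd t<\frac23.
\]
Then every solution with $\omega(0,t)\le0$ satisfies $m\le(\frac23-\mathcal E)^{-1}$. Consequently:
\begin{enumerate}[(a)]
\item if $\omega_b\le0$, the IBV problem is solvable on $[0,T]$ if and only if \eqref{GR} holds;
\item if $v_0\le0$, the Dirichlet problem is solvable on $[0,T]$, and $m_{\rm in}$ plays no role.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\eta'\ge0$, we have $\rho=\rho_0+\int_0^t(P-N)\dd s$. By \eqref{sys}, $\rho_{yt}=2u\rho-2$ and $2u_y=\rho(P-N)$. Hence $\mathfrak e_t=\mathfrak f_y$, where
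\[
\mathfrak e=\rho_y^2+\tfrac14(\rho^2-1)^2,\qquad \mathfrak f=2u\rho^2-4\rho-2u+4.
\]
For $u>0$, minimization in $\rho$ gives $\mathfrak f\ge-2(u-1)^2/u$. Moreover, $\mathfrak f$ is bounded and tends to $0$ as $y\to\infty$, by Theorem \ref{thm:main}(4). Integrate over $\Omega_t\cap\{y<y_1\}$, discard the nonnegative values of $\mathfrak e$ on the curve, and let $y_1\to\infty$. This gives $\int_{\eta(t)}^\infty\mathfrak e\,\dd y\le\mathcal E$.

Now $\mathfrak e\ge|\rho_y|\,|1-\rho^2|$. If $\rho(\cdot,t)$ takes a value $a\in(0,1)$, then $\mathcal E\ge\int_a^1(1-s^2)\dd s\ge\frac23-a$. This is the bound on $m$. Statements (a) and (b) follow from Theorems \ref{thm:main} and \ref{thm:Dir}; in (b) we use $\omega(0,t)\le(1+v_0)^2-1\le0$.
\end{proof}

Finally, we show that the two conditions in Theorem \ref{thm:main} cannot be simplified in the obvious ways.

\begin{proposition}\label{prop:ex}
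There are $C^\infty$ data, with $m_0=1$ for large $x$, which satisfy {\rm(A)} and the compatibility conditions of Theorem \ref{thm:main}(3) and have any prescribed one of the following properties:
\begin{enumerate}[(a)]
\item $\omega_b<0$ and \eqref{GR} holds, but $\varrho(T)<0$;
\item $\omega_b$ changes sign and the bound in \eqref{GR} holds at $t=T$, but it fails at an earlier time.
\end{enumerate}
\end{proposition}

\begin{proof}
The contraction of Proposition \ref{prop:local} also solves \eqref{xt}--\eqref{PN} in the fixed domain $y\ge0$, with $N(0,t)$ prescribed. There it is an ordinary differential equation in $C_b([0,\infty))$. For smooth data $P(0,t)$ is therefore smooth, and so is $x$, by the induction in Step 3 of Theorem \ref{thm:main}.

Suppose that $x(0,t)\le0$ and $\rho\ge\frac12$ on $[0,1]$. For small times, $x=0$ then defines a smooth curve $y=\eta(t)$ in $[0,1]$. The values of $P,N,\rho$ on this curve are compatible boundary data. The restriction of $x$ to $y\ge\eta(t)$ fits them, so they satisfy \eqref{GR}.

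(a) Take a smooth $\rho_*$ with $0\le\rho_*\le1$, equal to $1$ on $[0,1]\cup[6,\infty)$ and to $0$ on $[2,5]$. Let $\rho_0=\rho_*+\varepsilon(1-\rho_*)$ and $N(0,t)=0$, so that $x(0,t)=-t$. The existence time and the Lipschitz constants of $x,P,N$ are uniform in $\varepsilon\in[0,1]$. For $\varepsilon=0$ we have $P(5,0)\le2$ and $N(5,0)\ge3$. Fix a small $T$. For all small $\varepsilon>0$ we get $\omega_b=-1+O(T)<0$ and $\rho(5,T)\le\varepsilon-T/2<0$.

(b) Let $\rho_0=1$ and let $t_1$ be small. Choose a smooth $N(0,t)\in[0,3]$, equal to $0$ for $t\le t_1$ and to $3$ for $t\ge2t_1$. Since $P(0,t)=1+O(t)$, the function $x(0,t)$ equals $-t$ on $[0,t_1]$ and first returns to zero at a time $T\le4t_1$.

Now solve \eqref{sys} on $[0,1]\times[0,T]$, again by contraction, with the same values of $P$ and $N$ on $y=0$ but a different initial function. Take $\rho^\sharp(y,0)\in[1,2]$ smooth, equal to $1$ near $0$, and not identically $1$ on $[0,t_1/4]$. Then $\frac12\le\rho^\sharp\le3$ and $x^\sharp(0,t)=x(0,t)$. The curve $x^\sharp=0$ is a graph $y=\eta(t)$ joining $(0,0)$ to $(0,T)$, with $\eta'>0$ on $[0,t_1]$ and $\eta(t_1)\ge t_1/3$.

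Combine the boundary data on this curve with the initial data of the first solution. By zero curvature, for both solutions $S(T)$ equals the transition matrix along $y=0$, and this matrix is the same for both. So the bound in \eqref{GR} holds at $t=T$.

If it held on $[0,t_1]$, Theorem \ref{thm:y} would give a solution of \eqref{sys} with $\rho(y,0)=1$ and with the values $P^\sharp,N^\sharp,\rho^\sharp$ on the increasing arc. Let $d(a)$ be the essential supremum of the difference of the two triples over the set $t\le t_1$, $y\le\eta(t_1)$, $0\le y-\eta(t)\le a$. Integrating from the arc, horizontally for $P,N$ and vertically for $\rho$, gives $d(a)\le C\int_0^ad$. So $\rho^\sharp(y,0)=1$ on $[0,\eta(t_1)]$, a contradiction.
\end{proof}

\section{Concluding Remarks}

The global relation does three things in the proof. At $\lambda=0$ it determines $u+u_x$ on the boundary. At $\lambda=\infty$ it determines the outgoing momentum. It also keeps the Weyl function analytic in a fixed disc, which gives the a priori bound. The only further obstruction to existence is wave breaking.

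Some questions remain open. We have kept the assumption of \cite{KS} that the initial and boundary momenta are positive. The exact condition $\varrho(T)>0$ is expressed through the solution of the RH problem, and we do not claim that the constant $\frac23$ in the explicit sufficient condition is optimal. When there is inflow, we prove continuity of $u_{xx}$ but no higher regularity.

\appendix
\section{Transport with a Boundary Velocity of Arbitrary Sign}\label{app}

We use characteristics reflected in the sense of Skorokhod \cite{Sk}. The stability estimate for them is of the kind known for the play operator in hysteresis theory \cite{BrS}.

\begin{proposition}\label{prop:transport}
Let $\omega$ be bounded and continuous on $[0,\infty)\times[0,T]$, with $|\omega_x|\le\Lambda$. Let $Y_0$ be Lipschitz, with $c\le Y_0'\le K$, and let $c\le m_{\rm in}\le K$. There is exactly one Lipschitz function $Y$ such that $Y_t+\omega Y_x=0$ a.e., $Y(\cdot,0)=Y_0$, and $Y_t(0,t)=-\omega(0,t)m_{\rm in}(t)$ a.e.\ on $\{\omega(0,t)>0\}$. Moreover:
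\begin{enumerate}[(a)]
\item $c\eul^{-\Lambda t}\le Y_x\le K\eul^{\Lambda t}$;
\item $Y_t(0,t)=-\omega(0,t)m_b(t)$ a.e., with some $m_b$ obeying the same bounds;
\item for two such fields, $\|(Y-\tilde Y)(\cdot,t)\|_\infty\le K\eul^{\Lambda t}\int_0^t\|(\omega-\tilde\omega)(\cdot,s)\|_\infty\dd s$.
\end{enumerate}
\end{proposition}

\begin{proof}
Given $(x,t)$, there is a unique pair $(X,\ell)$ on $[0,t]$, with $X$ Lipschitz and $0\le\ell\le\|\omega\|_\infty$, such that
\[
X'=\omega(X,s)-\ell,\qquad X\ge0,\qquad \ell X=0,\qquad X(t)=x.
\]
This follows by Picard iteration in reversed time, since the reflection map $g\mapsto g+\max(0,\sup_{[0,\cdot]}(-g))$ is Lipschitz in the uniform norm. Put
\begin{equation}\label{repr}
Y(x,t)=Y_0(X(0))-\int_0^tm_{\rm in}\ell\,\dd s.
\end{equation}

For two such paths let $\Phi(s)=|X-\tilde X|(s)+\int_s^t|\ell-\tilde\ell|$. Where $X>\tilde X$ we have $\ell=0$, and symmetrically. Almost everywhere on $\{X=\tilde X\}$ we have $X'=\tilde X'$. In each case
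\[
|\Phi'|\le|\omega(X,s)-\tilde\omega(\tilde X,s)|\le\Lambda\Phi+\|(\omega-\tilde\omega)(\cdot,s)\|_\infty.
\]
The difference of the two values \eqref{repr} is at most $K\Phi(0)$. This gives (c) and the upper bound in (a). If $\omega=\tilde\omega$ and $x>\tilde x$, then $X\ge\tilde X$ and $\ell\le\tilde\ell$. The difference is then at least $c\Phi(0)$, which gives the lower bound.

By uniqueness of the paths, $Y(x,t)=Y(X(s),s)-\int_s^tm_{\rm in}\ell$. So $Y$ is Lipschitz and solves the equation. On an interval where $\omega(0,\cdot)>0$, the pair $X=0$, $\ell=\omega(0,\cdot)$ is a reflected path, which gives the boundary condition.

For any Lipschitz solution, let $x\downarrow0$ in $Y(x,t)-Y(x,s)=-\int_s^t\omega Y_x\,\dd s'$ and take a weak-$*$ limit of $Y_x(x,\cdot)$. This gives $Y_t(0,t)=-\omega(0,t)m_b(t)$, with $m_b$ between the bounds of $Y_x$, and proves (b).

Such a solution is constant along $X$ while $X>0$. Almost everywhere on $\{X=0\}$ we have $\ell=\omega(0,s)\ge0$, and therefore
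\[
\frac{\dd}{\dd s}Y(X(s),s)=Y_t(0,s)=-m_{\rm in}\ell.
\]
Hence it is given by \eqref{repr}, which proves uniqueness.
\end{proof}

\end{document}
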